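\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Johnson-Lindenstrauss lemma\\ for circulant matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hinrichs and Vyb\'\i ral showed that a random partial circulant matrix with random column signs
is a Johnson-Lindenstrauss embedding into dimension $k=O(\varepsilon^{-2}\log^3n)$.
We give a self-contained proof of about one page, based on a trace estimate and one integration by parts.
It covers Bernoulli and normal entries, assumes no relation between the number of points and the ambient
dimension, and gives the better bound $k=O(\varepsilon^{-2}\log^2n)$.
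\end{abstract}

\section{Introduction}

We begin with the theorem of Johnson and Lindenstrauss \cite{JL}.

\begin{thm}
There is an absolute constant $C$ with the following property. For any $x^1,\dots,x^n\in\R^d$,
$\varepsilon\in(0,\frac12)$ and $k\ge C\varepsilon^{-2}\log n$, some linear map $f:\R^d\to\R^k$ satisfies
\begin{equation}\label{eq:JL}
(1-\varepsilon)\|x^i-x^j\|_2^2\le\|f(x^i)-f(x^j)\|_2^2\le(1+\varepsilon)\|x^i-x^j\|_2^2,
\qquad i,j=1,\dots,n.
\end{equation}
\end{thm}

In applications one wants $f$ to be cheap to store and to evaluate. With this aim, Hinrichs and Vyb\'\i ral \cite{HV}
took for $f$ a random change of signs followed by a partial circulant matrix with Bernoulli or normal entries.
They proved that \eqref{eq:JL} holds with probability at least $2/3$ once $k\ge C\varepsilon^{-2}\log^3n$,
however large $d$ may be. Their proof treats the diagonal part of $\|f(x)\|_2^2$ by the Laurent-Massart inequality.
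The off-diagonal part requires two decouplings, three applications of Khintchine's inequality and an estimate of
Gaussian moments.

Later proofs lowered the power of $\log n$, but brought in the dimension $d$.
\begin{itemize}
\item Vyb\'\i ral \cite{V} reached $k=O(\varepsilon^{-2}\log^2n)$ for complex Gaussian entries and $n\ge d$.
He regards $\|f(x)\|_2^2$ as a quadratic form in the entries. Its largest eigenvalue is bounded by the discrete
Fourier transform, a subgaussian tail estimate and a union bound over $d$ frequencies. The singular value
decomposition and the Laurent-Massart inequality then finish the proof.
\item Zhang and Cheng \cite{ZC} bound the same eigenvalue by a matrix concentration inequality.
Their failure probability carries a factor $d+k$.
\item The results of \cite{KW} and \cite{KMR} on the restricted isometry property give a bound which is linear
in $\log n$ but contains powers of $\log d$.
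\end{itemize}
Freksen and Larsen \cite{FL} showed that, for Bernoulli entries, small $\varepsilon$ and large $d$,
the order $\varepsilon^{-2}\log^2n$ cannot be improved.

In this note we prove the theorem of \cite{HV} in its full generality, with $\log^2n$ in place of $\log^3n$.
We start from the quadratic form of \cite{V}, but we never estimate its largest eigenvalue.
The expected trace of one power of its matrix is enough, and this is found by expanding the power.
No decoupling, Fourier transform or concentration inequality is needed. The only tools are integration by parts,
the spectral theorem and the inequalities of H\"older, Jensen and Markov.

The exponent $2$ is due to \cite{V}. It is often quoted without the restrictions made there, although we know of no
earlier written proof which covers both distributions and all $n$ and $d$.
The origins of the individual steps of our argument are listed in Remark \ref{rem}.

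\section{Circulant matrices}

Let $k\le d$, as in \cite{HV}. Coordinates in $\R^d$ are indexed by $0,\dots,d-1$ and read modulo $d$.
A Bernoulli variable takes the values $\pm1$ with probability $1/2$ each.
For $a,\varkappa\in\R^d$ we put
$$
M_{a,k}=(a_{u-j})_{0\le j<k,\ 0\le u<d},\qquad D_\varkappa={\rm diag}(\varkappa_0,\dots,\varkappa_{d-1}).
$$
Thus $M_{a,k}$ consists of the first $k$ rows of the circulant matrix with first row $a$.

\begin{thm}\label{thm:main}
Let $n\ge2$, $x^1,\dots,x^n\in\R^d$, $\varepsilon\in(0,\frac12)$ and
$$
400\,\varepsilon^{-2}\lceil\log_2n\rceil^2\le k\le d.
$$
Let $a_0,\dots,a_{d-1},\varkappa_0,\dots,\varkappa_{d-1}$ be independent, where the $\varkappa_u$ are Bernoulli
and the $a_i$ are either all Bernoulli or all standard normal. Then $f(x)=\frac1{\sqrt k}M_{a,k}D_\varkappa x$
satisfies \eqref{eq:JL} with probability at least $1-\frac1{2n}\ge\frac34$.
\end{thm}

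Fix a unit vector $x\in\R^d$ and put $y=D_\varkappa x$. The $j$-th coordinate of $M_{a,k}y$ is
$\sum_ua_{u-j}y_u=\sum_iy_{i+j}a_i$. Hence $M_{a,k}y=Ya$, where
$$
Y=(y_{i+j})_{0\le j<k,\ 0\le i<d}.
$$
The matrix $A=Y^TY$ is positive semidefinite and independent of $a$. Since the rows of $Y$ are unit vectors,
$\tr A=k$. We have to show that
$$
Z:=\|M_{a,k}D_\varkappa x\|_2^2-k=\langle a,Aa\rangle-k
$$
is small. The first lemma contains everything else that we need to know about $A$.

\begin{lem}\label{lem:trace}
For every natural number $p$,
$$
\E\tr A^{p+1}\le k\,(p+2)^p.
$$
\end{lem}

\begin{proof}
Write $Y=\sum_uy_uP_u$, where the $k\times d$ matrix $P_u$ has ones at the positions $(j,u-j)$ and zeros elsewhere.
Its rows are orthonormal, so it has operator norm $1$. With $s=p+1$,
$$
\E\tr A^s=\E\tr(YY^T)^s=\sum_{u_1,\dots,u_{2s}}\E[y_{u_1}\cdots y_{u_{2s}}]\,
\tr\bigl(P_{u_1}P_{u_2}^T\cdots P_{u_{2s-1}}P_{u_{2s}}^T\bigr).
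$$
Each trace on the right is at most $k$, being the trace of a $k\times k$ matrix of norm at most $1$.
The expectation in front of it vanishes unless the positions $1,\dots,2s$ can be split into pairs carrying equal
indices, and then it is the product of the numbers $x_u^2\ge0$ over these pairs. For a fixed splitting these products
add up to $(\sum_ux_u^2)^s=1$. The number of splittings is $3\cdot5\cdots(2p+1)$, which is at most $(p+2)^p$ by
the inequality of arithmetic and geometric means.
\end{proof}

The second lemma turns this into a moment estimate. We write $\|X\|_{L_p}=(\E|X|^p)^{1/p}$, with the expectation
taken over all random variables.

\begin{lem}\label{lem:moment}
For every even $p\ge2$,
$$
\|Z\|_{L_p}\le3p\sqrt k+5p^2.
$$
\end{lem}

\begin{proof}
Suppose first that $a$ is normal, and put $m=\|Z\|_{L_p}$, so that $0<m<\infty$. Integration by parts gives
$\E_a[a_iF(a)]=\E_a[\partial_iF(a)]$ for every polynomial $F$. We take $F=(Aa)_iZ^{p-1}$ and sum over $i$.
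As $\tr A=k$ and $\nabla Z=2Aa$, we get
$$
\E\bigl[\langle a,Aa\rangle Z^{p-1}\bigr]=k\,\E Z^{p-1}+2(p-1)\,\E\bigl[\langle a,A^2a\rangle Z^{p-2}\bigr].
$$
Subtracting $k\,\E Z^{p-1}$ and using H\"older's inequality, we obtain
\begin{equation}\label{eq:ibp}
m^p=2(p-1)\,\E\bigl[\langle a,A^2a\rangle Z^{p-2}\bigr]\le2(p-1)\,m^{p-2}\,\|\langle a,A^2a\rangle\|_{L_{p/2}}.
\end{equation}
In an orthonormal eigenbasis of $A$, H\"older's inequality also gives
$$
\langle a,A^2a\rangle^p\le\langle a,Aa\rangle^{p-1}\,\langle a,A^{p+1}a\rangle.
$$
Here $\|\langle a,Aa\rangle\|_{L_{p-1}}\le k+m$ and $\E\langle a,A^{p+1}a\rangle=\E\tr A^{p+1}$.
So, by the Cauchy-Schwarz inequality and Lemma \ref{lem:trace},
$$
\bigl(\E\langle a,A^2a\rangle^{p/2}\bigr)^2\le\E\langle a,Aa\rangle^{p-1}\cdot\E\langle a,A^{p+1}a\rangle
\le(k+m)^{p-1}\,k\,(p+2)^p.
$$
Thus the last norm in \eqref{eq:ibp} is at most $(p+2)(k+m)$, and
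$$
m^2\le2(p-1)(p+2)(k+m)\le3p^2k+3p^2m.
$$
This quadratic inequality yields $m\le p\sqrt{3k}+3p^2$.

Now let $a$ be Bernoulli, and let $g$ be a standard normal vector independent of $(a,\varkappa)$.
The vector $b$ with coordinates $b_i=a_i|g_i|$ is again standard normal and independent of $\varkappa$.
Since $a_i^2=1$, $\tr A=k$ and $(\E|g_i|)^2=2/\pi$,
$$
\E_g\bigl[\langle b,Ab\rangle-k\bigr]=\frac2\pi\sum_{i\ne i'}A_{ii'}a_ia_{i'}=\frac2\pi\,Z.
$$
Jensen's inequality gives $\|Z\|_{L_p}\le\frac\pi2m\le3p\sqrt k+5p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p=2\lceil\log_2n\rceil$. By assumption $p\le\varepsilon\sqrt k/10$, so Lemma \ref{lem:moment} gives
$\|Z\|_{L_p}\le(\frac3{10}+\frac\varepsilon{20})\varepsilon k\le\varepsilon k/3$. By Markov's inequality,
$$
\P\bigl(\bigl|\|f(x)\|_2^2-1\bigr|>\varepsilon\bigr)=\P(|Z|>\varepsilon k)\le3^{-p}\le n^{-3}.
$$
We apply this to the fewer than $n^2/2$ unit vectors $(x^i-x^j)/\|x^i-x^j\|_2$ with $i<j$ and $x^i\ne x^j$,
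and add up the probabilities.
\end{proof}

\begin{rem}\label{rem}
(i) The individual devices are known. The matrix $Y$ is taken from \cite{V}, and it is written as a
Bernoulli series in \cite{ZC}. Lemma \ref{lem:trace} is a very easy case of the pairing argument for the
noncommutative Khintchine inequality \cite{B}, which Rauhut \cite{R} applied to circulant matrices in compressed
sensing. Estimating moments by integration by parts is standard in Stein's method, cf.\ \cite{C}. Bounding a
deviation in terms of itself is familiar from \cite{Ru} and \cite{KMR}. The passage from $a_i$ to $a_i|g_i|$ is the
usual comparison of Bernoulli and Gaussian averages, cf.\ \cite[Section 4.2]{LT}.
Our contribution is to combine these steps so that $\tr A$ and $\E\tr A^{p+1}$ replace the operator norm of $A$.
This is what shortens the proof and removes the dependence on $d$.

(ii) The proof of Theorem \ref{thm:main} shows that $\P(|Z|>\varepsilon k)\le3^{-p}$ for every even
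$p\le\varepsilon\sqrt k/10$. Hence
$$
\P(|Z|>\varepsilon k)\le9\cdot3^{-\varepsilon\sqrt k/10}
$$
for all $k\le d$ and $\varepsilon\in(0,\frac12)$. The exponent has the same order as in the lower bound of \cite{FL},
whereas the exponent in \cite{HV} is of order $(\varepsilon^2k)^{1/3}$.

(iii) We used only that the rows of $Y$ are unit vectors and that $Y=\sum_uy_uP_u$ with fixed matrices $P_u$ which
have $k$ rows and norm at most $1$. The theorem therefore holds, with the same constants, for any $k$ distinct rows of the
circulant matrix. It also holds for the Toeplitz matrix $(a_{u-j})$ generated by $d+k-1$ independent variables,
in which case $Y$ has $d+k-1$ columns.
\end{rem}

\end{document}
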